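\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Jnd}{\mathcal{J}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\id}{\textup{id}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Short proofs for the two-parameter quantum symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Banica and Skalski that $H^+(p,0)$ is the quantum isometry group of the dual of the free group $\mathbb{F}_p$. One argument yields the existence of the quantum isometry group, its presentation and its coproduct, and it applies equally to $H^+(p,q)$ and $\mathbb{F}_p\star\bz_2^{\star q}$. We also recover the structure, the categories of representations and the classical versions of $O^+(p,q)$, $B^+(p,q)$, $S^+(p,q)$ and $H^+(p,q)$, without free probability. One value in the bistochastic case is corrected.
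\end{abstract}

\maketitle

\section*{Introduction}

Quantum isometry groups of duals of finitely generated groups were introduced by Bhowmick and Skalski (\cite{BhS}), within the framework of \cite{BG}. Their computation for the free group led Banica and Skalski (\cite{BS1}) to two-parameter versions of the free quantum groups of \cite{BSp}. The main theorem of \cite{BS1} identifies the one new family among these:
\[ H^+(p,0)\approx \textup{QISO}^+(\widehat{\mathbb{F}_p}).\]
It is accompanied by the following description of all four families, where $n=2p+q$.

\vspace*{0.3cm}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
quantum group & $O^+(p,q)$ & $B^+(p,q)$ & $S^+(p,q)$ & $H^+(p,q)$\\ \hline
algebra & $A_o(n)$ & $A_b(n)$ & $A_h(p)\star A_s(q)$ & $A_h(p,q)$\\ \hline
category & $NC_2$ & $NC_{12}$ & $NC_\bullet\star NC$ & $NC_{\textup{even}}$\\ \hline
classical version & $O_n$ & $O_{n-1}$ & $H_p\times S_q$ & $(\bt^p\rtimes H_p)\times H_q$\\ \hline
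\end{tabular}
\end{center}
\vspace*{0.3cm}

\noindent We prove the theorem and the whole table. For $pq>0$ the entry $O_{n-1}$ corrects the one in the arXiv text of \cite{BS1}; see Remark \ref{correction}.

The earlier proofs of the main theorem start from the general existence theorem of \cite{BG} and read off relations from the action of the universal quantum group. It then remains to see that word length forces no further relations. For this step \cite{BS1} and \cite[Proposition 2.2]{BS2} rely on a combinatorial argument from \cite[Theorem 5.1]{BhS}, written there for $\mathbb{F}_2$. The step can also be deduced from general results of Goswami and Mandal (\cite{GM}, \cite{Man}), which use the Haar state and the invariance of orthogonal complements in unitary representations. Another general description, through invariant vectors in all tensor powers, is due to Rollier and Vaes (\cite{RV}).

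Our proof uses none of these results. It classifies the length-preserving homomorphisms $\bc[\Gamma]\to\bc[\Gamma]\odot\alg$ for an \emph{arbitrary} unital $C^*$-algebra $\alg$. Preservation of length comes from a rule on products of two matrix entries, and unitarity comes from summing the diagonal of a projection. Since $\alg$ is arbitrary, the coproduct and the universal property follow formally. Some ingredients are old. The comparison of coefficients is that of \cite{BhS} and \cite{BS2}. The rule is a rewriting of orthogonality relations found in \cite{BS1}, and we use it in the way one shows that quantum automorphisms of a graph respect paths (compare \cite{Ban}).

For the category of $H^+(p,q)$ we use off-diagonal $2$ by $2$ matrices to pass between $H^+(p,q)$ and $H_n^+$. This avoids any verification of categorical axioms, and it also shows quickly that $H^+(p,q)$ is an extension of $S_n^+$. The device is modelled on the matrix models of Bichon and Dubois-Violette (\cite{BDV}). It is a concrete form of the graded twisting of Bichon, Neshveyev and Yamashita, who treat $H^+_n$ in \cite[Example 3.5]{BNY}. For $S^+(p,q)$ a direct double inclusion replaces the moment and cumulant computations of \cite{BS1}.

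The plan is as follows. Section 1 contains the definitions. Section 2 contains the complete proof of the main theorem. In Section 3 we identify the other three families, in Section 4 we compute the categories, and in Section 5 we treat the quotient $S_n^+$ and the classical versions. The supplementary results of \cite{BS1} on inclusions between the families and on the additional family $H_s^+(p,q)$ are not discussed.

\section{Definitions and notation}

We write $\ot$ for the minimal and $\odot$ for the algebraic tensor product. Fix integers $p,q\geq0$ with $n=2p+q>0$, and put
\[\Jnd_p=\{ia: i\in\{0,1\},\ a\in\{1,\ldots,p\}\},\qquad \Jnd=\Jnd_p\sqcup\{1,\ldots,q\}.\]
Let $z\mapsto\bar z$ be the involution of $\Jnd$ which exchanges $0a$ with $1a$ and fixes $1,\ldots,q$. Matrices of size $n$ are indexed by $\Jnd$. We set $Fe_z=e_{\bar z}$ and $\eta=\sum_z e_z$, and write $\bar U=(U_{z,y}^*)$.

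\begin{deft}[\cite{BS1}]
The algebra $A_o(p,q)$ is the universal $C^*$-algebra generated by the entries of an $n$ by $n$ unitary $U$ with $\bar U=FUF$, that is,
\begin{equation}\label{bar} U_{z,y}^*=U_{\bar z,\bar y},\qquad z,y\in\Jnd.\end{equation}
Its quotients $A_b(p,q)$, $A_s(p,q)$ and $A_h(p,q)$ are obtained by requiring, respectively, that all row and column sums equal $1$, that all entries be projections, and that all entries be partial isometries.
\end{deft}

We shall see that the formula $\Delta(U_{z,y})=\sum_xU_{z,x}\ot U_{x,y}$ makes these the algebras of compact quantum groups $O^+(p,q)$, $B^+(p,q)$, $S^+(p,q)$ and $H^+(p,q)$. For $p=0$ they are the usual algebras $A_o(n),\ldots,A_h(n)$ of $O_n^+,\ldots,H_n^+$.

A unitary whose entries are partial isometries satisfying \eqref{bar} will be called \emph{$F$-cubic}. A unitary is \emph{cubic} if its entries are selfadjoint partial isometries, and \emph{magic} if they are projections. By Lemma \ref{orth} below, the first of these two notions agrees with the one in \cite{BBC}.

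Let $\Gamma$ be a group with a finite symmetric generating set, and let $L_k\subset\bc[\Gamma]$ be the span of the elements $\lambda_\gamma$ with $\gamma$ of word length $k$. For a unital $C^*$-algebra $\alg$, we call a unital $^*$-homomorphism $\alpha:\bc[\Gamma]\to\bc[\Gamma]\odot\alg$ \emph{isometric} if $\alpha(L_k)\subset L_k\odot\alg$ for all $k$. Equivalently, $\alpha$ commutes with the operator of multiplication by the length. Such a map preserves the canonical trace, since the trace vanishes on $L_k$ for $k>0$. It also extends to $C^*(\Gamma)\to C^*(\Gamma)\ot\alg$, by universality of $C^*(\Gamma)$. So the definition used in \cite{BS1} can be put as follows.

\begin{deft}
An action of a compact quantum group $\QG$ on $\widehat\Gamma$ by orientation preserving isometries is an isometric map $\alpha$, with coefficients in the dense Hopf $^*$-algebra of $C(\QG)$, such that $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$. We write $\QG\approx\textup{QISO}^+(\widehat\Gamma)$ if every such action $\beta$, of any $\QG'$, equals $(\id\ot\pi)\alpha$ for a unique morphism $\pi:C(\QG)\to C(\QG')$.
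\end{deft}

\section{Quantum group $H^+(p,q)$}

In this section we prove the main theorem. Let
\[\Gamma=\langle\, z\in\Jnd\mid z\bar z=e\,\rangle=\mathbb{F}_p\star\bz_2^{\star q},\]
with generating set $\Jnd$. Call a word \emph{reduced} if it has no subword $z\bar z$. Each element of $\Gamma$ is represented by exactly one reduced word, and its length is the number of letters of that word.

\begin{lem}\label{orth}
Let $v_1,\ldots,v_m$ be elements of a unital $C^*$-algebra with $\sum_iv_i^*v_i=1$. They are all partial isometries if and only if $v_iv_j^*=0$ for $i\neq j$.
\end{lem}

\begin{proof}
Projections with sum $1$ are mutually orthogonal, so for partial isometries $v_iv_j^*=v_i(v_i^*v_i)(v_j^*v_j)v_j^*=0$. Conversely, $v_i=v_i\sum_jv_j^*v_j=v_iv_i^*v_i$.
\end{proof}

\begin{cor}\label{rule}
If $U$ is $F$-cubic and exactly one of the words $zz'$, $yy'$ is reduced, then $U_{z,y}U_{z',y'}=0$.
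\end{cor}

\begin{proof}
If $y'=\bar y$ and $z'\neq\bar z$, the product is $U_{z,y}U_{\bar z',y}^*$; apply the lemma to column $y$ of $U$. If $z'=\bar z$ and $y'\neq\bar y$, the product is $U_{z',\bar y}^*U_{z',y'}$; apply the lemma to column $z'$ of $U^*$.
\end{proof}

\begin{prop}\label{key}
For every unital $C^*$-algebra $\alg$ the formula
\begin{equation}\label{act}\alpha(\lambda_y)=\sum_{z\in\Jnd}\lambda_z\ot U_{z,y},\qquad y\in\Jnd,\end{equation}
gives a bijection between $F$-cubic matrices $U\in M_n(\alg)$ and isometric maps $\alpha:\bc[\Gamma]\to\bc[\Gamma]\odot\alg$.
\end{prop}

\begin{proof}
Write $w_y$ for the right hand side of \eqref{act}. Condition \eqref{bar} says exactly that $w_y^*=w_{\bar y}$ for all $y$.

Let $U$ be $F$-cubic. By Corollary \ref{rule},
\[w_yw_{\bar y}=\sum_z\lambda_e\ot U_{z,y}U_{\bar z,\bar y}=\lambda_e\ot(U^*U)_{\bar y,\bar y}=1.\]
So the $w_y$ are unitaries obeying the relations of $\Gamma$, and \eqref{act} defines a unital $^*$-homomorphism. For a reduced word $y_1\cdots y_k$ we have
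\[\alpha(\lambda_{y_1\cdots y_k})=\sum_{z_1,\ldots,z_k}\lambda_{z_1\cdots z_k}\ot U_{z_1,y_1}\cdots U_{z_k,y_k}.\]
By the same corollary only reduced words $z_1\cdots z_k$ contribute. Thus $\alpha$ is isometric.

Conversely, let $\alpha$ be isometric. As it preserves $L_1$ and adjoints, it has the form \eqref{act} for a unique $U$, which satisfies \eqref{bar}. The element $w_x^*w_y=\alpha(\lambda_{\bar xy})$ equals $1$ if $x=y$ and lies in $L_2\odot\alg$ otherwise. Its coefficient at $\lambda_e$ is $(U^*U)_{x,y}$, so $U^*U=I$. Hence $I-UU^*$ is a projection. By \eqref{bar} its diagonal entries, which are positive, add up to
\[n-\sum_{z,y}U_{z,y}U_{z,y}^*=n-\sum_{z,y}U_{\bar z,\bar y}^*U_{\bar z,\bar y}=0,\]
so $UU^*=I$. Finally, for $z\neq x$ the coefficient of the reduced word $z\bar x$ in $w_yw_y^*=1$ is $U_{z,y}U_{x,y}^*$, which therefore vanishes. By Lemma \ref{orth} the entries of $U$ are partial isometries.
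\end{proof}

\begin{tw}\label{main}
$H^+(p,q)$ is a compact quantum group, and it is the quantum group of orientation preserving isometries of the dual of $\mathbb{F}_p\star\bz_2^{\star q}$. In particular $H^+(p,0)\approx\textup{QISO}^+(\widehat{\mathbb{F}_p})$.
\end{tw}

\begin{proof}
Let $\alpha$ be the isometric map given by the generating matrix $U$ of $A_h(p,q)$. The map $(\alpha\ot\id)\alpha$ is again isometric, so its matrix $(\sum_xU_{z,x}\ot U_{x,y})_{z,y}$ is $F$-cubic. Hence $\Delta$ exists and $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$. As both $U$ and $\bar U=FUF$ are unitary, we have a compact matrix quantum group in the sense of Woronowicz (see \cite{MVD}), and $\alpha$ is an action of it.

Let $\beta$ be an action of $\QG'$ by orientation preserving isometries. Its matrix $V$ is $F$-cubic, so $U_{z,y}\mapsto V_{z,y}$ defines a $^*$-homomorphism $\pi$, the only one with $\beta=(\id\ot\pi)\alpha$. Evaluated on $\lambda_y$, the action identity for $\beta$ gives $\Delta(V_{z,y})=\sum_xV_{z,x}\ot V_{x,y}$. Thus $\pi$ intertwines the coproducts.
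\end{proof}

\begin{rem}
Some authors also require $\alpha(\bc[\Gamma])(1\ot\alg)$ to span $\bc[\Gamma]\odot\alg$. This is automatic. The elements $b$ for which $b\ot1$ lies in the span form a unital algebra, and $\lambda_z\ot1=\sum_y\alpha(\lambda_y)(1\ot U_{z,y}^*)$.
\end{rem}

\section{Quantum groups $O^+(p,q)$, $B^+(p,q)$ and $S^+(p,q)$}

The first two families are handled together by one change of basis. Put
\[C=\tfrac{1+i}{2}I+\tfrac{1-i}{2}F.\]
This is a symmetric unitary with $C^2=F$ and $C\eta=\eta$.

\begin{tw}\label{OB}
Conjugation by $C$ gives $O^+(p,q)\approx O_n^+$ and $B^+(p,q)\approx B_n^+\approx O_{n-1}^+$.
\end{tw}

\begin{proof}
Let $U$ be unitary and $V=CUC^*$. Then $\bar V=C^*\bar UC$, so $\bar V=V$ if and only if $\bar U=FUF$. The rows of $U$ sum to $1$ when $U\eta=\eta$, and the columns when $U^*\eta=\eta$. Each of these conditions is equivalent to $V\eta=\eta$. This identifies the universal algebras, and conjugation by a scalar matrix preserves the formula for $\Delta$.

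The last isomorphism is Raum's (\cite{Raum}). After conjugation by a real orthogonal matrix taking $\eta/\sqrt n$ to a basis vector, the condition $V\eta=\eta$ becomes $V=1\oplus V'$.
\end{proof}

\begin{rem}\label{correction}
For $pq>0$ the arXiv text of \cite{BS1} has $O^+_{n-2}$ and $O_{n-2}$ in place of $O^+_{n-1}$ and $O_{n-1}$. The argument there takes the real and imaginary parts of a vector $C_{p,q}\eta$ to be independent. With the matrix $C_{p,q}$ defined there, that vector is $(1,-1,\ldots,1,-1,1,\ldots,1)^t$, which is real. The category $NC_{12}$, stated correctly in \cite{BS1}, also shows that $U$ has only a one-dimensional space of fixed vectors.
\end{rem}

For the symmetric family we follow \cite{BS1}, writing out the `sudoku' substitution of \cite{BBC}.

\begin{tw}\label{S}
$A_s(p,q)\approx A_h(p)\star A_s(q)$, compatibly with the coproducts; that is, $S^+(p,q)\approx H_p^+\,\hat\star\,S_q^+$.
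\end{tw}

\begin{proof}
The relations say that $U$ is magic and commutes with $F$, so they are preserved by $\Delta$. If exactly one of $z,y$ lies in $\Jnd_p$, then $U_{z,y}=U_{\bar z,\bar y}$ occurs twice in a single row or column, and hence is $0$. So $U$ consists of two diagonal blocks with no relations linking them. The second block is an arbitrary magic unitary of size $q$.

In the first block $U_{ia,jb}$ depends only on $a$, $b$ and the parity of $i+j$. The restriction of $U$ to the $(-1)$-eigenspace of $F$ is a unitary representation with entries $v_{a,b}=U_{0a,0b}-U_{0a,1b}$. These are differences of mutually orthogonal projections, so $v$ is cubic. Conversely, for a cubic $v$ of size $p$ the elements
\[U_{ia,jb}=\tfrac12\big(v_{a,b}^2+(-1)^{i+j}v_{a,b}\big)\]
are projections, sum to $1$ in each row and column, and satisfy \eqref{bar}. The two substitutions are mutually inverse.
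\end{proof}

\section{Categories of representations via partitions}

For $X\in M_n(\alg)$, the matrix $X^{\ot k}$ has entries $X_{z_1,y_1}\cdots X_{z_k,y_k}$, and $\Hom(X^{\ot k};X^{\ot l})$ consists of the scalar matrices $T$ with $TX^{\ot k}=X^{\ot l}T$. Applying a unital $^*$-homomorphism to the entries of $X$ can only enlarge these spaces.

Let $NC(k,l)$ be the set of noncrossing partitions of $k$ upper and $l$ lower points. The subsets $NC_2$, $NC_{12}$ and $NC_{\textup{even}}$ consist of those whose blocks have size two, size at most two, and even size. To a partition $\pi$ we attach two matrices $(\bc^n)^{\ot k}\to(\bc^n)^{\ot l}$ with entries $0$ and $1$, indexed by the labellings of the points by $\Jnd$.
\begin{itemize}
\item In $T^0_\pi$ the entry is $1$ when the labels are constant on each block.
\item In $T_\pi$ the entry is $1$ when for each block there is an $x$ such that its upper labels and its lower labels both read $x,\bar x,x,\ldots$ from left to right.
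\end{itemize}
In this section we use two standard results, as does \cite{BS1}.

\smallskip
\noindent(A) (\cite{BSp}) If $V$ is the fundamental representation of $O_n^+$, $B_n^+$, $S_n^+$ or $H_n^+$, then $\Hom(V^{\ot k};V^{\ot l})$ is spanned by the $T_\pi^0$ with $\pi$ in $NC_2$, $NC_{12}$, $NC$ or $NC_{\textup{even}}$, respectively.

\smallskip
\noindent(B) (Tannaka--Krein duality, \cite{Wor}) Let $\mathcal D(k,l)$ be linear spaces of maps $(\bc^n)^{\ot k}\to(\bc^n)^{\ot l}$ which are closed under composition, tensor products and adjoints, and contain the identities and $\sum_ze_z\ot e_z$. Then there is a unitary $V$ over a $C^*$-algebra, with selfadjoint entries, such that $\Hom(V^{\ot k};V^{\ot l})=\mathcal D(k,l)$ for all $k,l$.

\smallskip
For $X\in M_n(\alg)$ define $X^\sharp\in M_n(M_2(\alg))$ by
\[X^\sharp_{z,y}=\begin{bmatrix}0&X_{z,y}\\X_{\bar z,\bar y}&0\end{bmatrix},\]
and let $W_k=I\ot F\ot I\ot F\ot\cdots$, with $k$ factors.

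\begin{lem}\label{double}
\textup{(i)} If $X$ is $F$-cubic then $X^\sharp$ is cubic, and if $X$ is cubic then $X^\sharp$ is $F$-cubic.

\textup{(ii)} If $k+l$ is even and $T\in\Hom((X^\sharp)^{\ot k};(X^\sharp)^{\ot l})$, then $W_lTW_k\in\Hom(X^{\ot k};X^{\ot l})$.
\end{lem}

\begin{proof}
(i) After reordering the indices $X^\sharp=\left[\begin{smallmatrix}0&X\\FXF&0\end{smallmatrix}\right]$, which is unitary. Its entries $X^\sharp_{z,y}$ are partial isometries. The adjoint of $X^\sharp_{z,y}$ is $X^\sharp_{z,y}$ in the first case and $X^\sharp_{\bar z,\bar y}$ in the second.

(ii) The first row of the $2$ by $2$ matrix $X^\sharp_{z_1,y_1}\cdots X^\sharp_{z_k,y_k}$ contains $X_{z_1,y_1}X_{\bar z_2,\bar y_2}X_{z_3,y_3}\cdots$, in a position depending only on the parity of $k$. This element is the corresponding entry of $W_kX^{\ot k}W_k$. Reading off that position gives $TW_kX^{\ot k}W_k=W_lX^{\ot l}W_lT$. As $W_k^2$ and $W_l^2$ are identities, the claim follows.
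\end{proof}

\begin{tw}
Let $U$ be the fundamental representation of $O^+(p,q)$, $B^+(p,q)$ or $H^+(p,q)$. Then $\Hom(U^{\ot k};U^{\ot l})$ is spanned by the $T_\pi$ with $\pi$ in $NC_2(k,l)$, $NC_{12}(k,l)$ or $NC_{\textup{even}}(k,l)$, respectively.
\end{tw}

\begin{proof}
The matrix $C$ fixes $\eta$. Since $CFC^t=I$, the matrix $C\ot C$ sends $\sum_ze_z\ot e_{\bar z}$ to $\sum_ze_z\ot e_z$. Working block by block we get $C^{\ot l}T_\pi(C^*)^{\ot k}=T_\pi^0$ for $\pi\in NC_{12}$. So the first two cases follow from Theorem \ref{OB} and (A).

Consider $H^+(p,q)$. If $k+l$ is odd, then $NC_{\textup{even}}(k,l)$ is empty, and there is no nonzero intertwiner because $-I$ is $F$-cubic. Let $k+l$ be even and let $V$ be the fundamental representation of $H_n^+$. By Lemma \ref{double}(i), $U^\sharp$ is a homomorphic image of $V$, and $V^\sharp$ is one of $U$. Part (ii), applied to $U$ and to $V$, gives the two inclusions in
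\[\Hom(U^{\ot k};U^{\ot l})=W_l\,\Hom(V^{\ot k};V^{\ot l})\,W_k.\]

By (A) it remains to check that $W_lT^0_\pi W_k=T_\pi$ for $\pi\in NC_{\textup{even}}(k,l)$. The points between two consecutive legs of a block in one row form a union of blocks, so they are even in number. The same holds for the points lying to the left of a block which meets both rows. Hence the positions of the legs of a block alternate in parity along each row, and start with the same parity in both rows. The matrices $W_k$ and $W_l$ put a bar on the labels in even positions. They therefore turn constant labellings of a block into the alternating ones.
\end{proof}

An element of $NC_\bullet\star NC$ is a noncrossing partition in which each block is either \emph{plain} or \emph{bulleted}. The points of a bulleted block are coloured black or white, up to exchanging the two colours on that block. The entry of the associated matrix $\wt T_\pi$ is $1$ if the following two conditions hold, and $0$ otherwise.
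\begin{itemize}
\item Each plain block carries a constant label from $\{1,\ldots,q\}$.
\item Each bulleted block carries some $x\in\Jnd_p$ on its black points and $\bar x$ on its white points.
\end{itemize}

\begin{tw}
If $U$ is the fundamental representation of $S^+(p,q)$, then $\Hom(U^{\ot k};U^{\ot l})$ is the span $\mathcal D(k,l)$ of the $\wt T_\pi$ with $\pi\in(NC_\bullet\star NC)(k,l)$.
\end{tw}

\begin{proof}
Let $E$ be the projection onto the coordinates in $\Jnd_p$. By the proof of Theorem \ref{S}, $U$ is magic and commutes with $F$ and $E$. Now $\wt T_\pi$ is obtained from $T^0_\pi$ by attaching $I-E$ to each plain leg, $E$ to each black leg and $FE$ to each white leg. By (A) it is an intertwiner.

For the converse, note that $\mathcal D$ is closed under tensor products and adjoints. It contains $F=(I-E)+FE$. It also contains every $T_\pi^0$ with $\pi\in NC$, as one sees by summing over all ways of making each block plain or entirely black.

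To see that $\mathcal D$ is closed under composition, stack two diagrams. An entry of the product counts the permitted labellings of the middle row. If a connected component contains blocks of both kinds, there are none. In a plain component all labels must agree. In a bulleted component the labels lie in $\Jnd_p$ and are linked by equations $x=y$ and $x=\bar y$. Either these force $x=\bar x$, which is impossible, or one label is free and determines the others. So each component contributes $0$, a scalar $q$ or $2p$, or one plain or bulleted block. The underlying partition of the product is a composite of noncrossing partitions, hence noncrossing.

Take $V$ as in (B). The intertwiner $e_z\mapsto e_z\ot e_z$ gives $V_{z,y}^2=V_{z,y}$, so $V$ is magic, and $V$ commutes with $F$. Thus $V$ is a homomorphic image of $U$, and $\Hom(U^{\ot k};U^{\ot l})\subset\mathcal D(k,l)$.
\end{proof}

\section{The quotient $S_n^+$ and classical versions}

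Lemma \ref{double} also gives the extension theorem of \cite{BS1}, directly at the level of universal $C^*$-algebras.

\begin{tw}
The projections $P_{z,y}=U_{z,y}^*U_{z,y}$ generate a copy of $A_s(n)$ in $A_h(p,q)$, with its usual coproduct. Thus $H^+(p,q)$ is an extension of $S_n^+$.
\end{tw}

\begin{proof}
The columns of $P$ sum to $1$ because $U$ is unitary, and so do the rows because $P_{z,y}=U_{\bar z,\bar y}U_{\bar z,\bar y}^*$. Hence there is a $^*$-homomorphism $\iota:A_s(n)\to A_h(p,q)$ sending the universal magic unitary $M$ to $P$. It respects the coproducts, since $U_{z,x}^*U_{z,x'}=0$ for $x\neq x'$.

As $M$ is cubic, $U\mapsto M^\sharp$ defines $\rho:A_h(p,q)\to M_2(A_s(n))$, with $\rho(P_{z,y})=\textup{diag}(M_{\bar z,\bar y},M_{z,y})$. The lower right corner of $\rho\circ\iota$ is the identity map of $A_s(n)$, so $\iota$ is injective.
\end{proof}

The classical version of each of our quantum groups is the group of scalar matrices satisfying its defining relations.

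\begin{tw}
The classical versions of $O^+(p,q)$, $B^+(p,q)$, $S^+(p,q)$ and $H^+(p,q)$ are $O_n$, $O_{n-1}$, $H_p\times S_q$ and $(\bt^p\rtimes H_p)\times H_q$.
\end{tw}

\begin{proof}
The first two cases follow from Theorem \ref{OB}. In the third we obtain the permutations of $\Jnd$ commuting with the involution, which form the group $H_p\times S_q$.

A scalar unitary whose entries have modulus $0$ or $1$ is a product $D\sigma$ of a diagonal unitary and a permutation matrix. Condition \eqref{bar} says that $\sigma$ commutes with $F$ and that $D_{\bar z,\bar z}=\overline{D_{z,z}}$. The last group is therefore
\[(\bt^p\times\{\pm1\}^q)\rtimes(H_p\times S_q)=(\bt^p\rtimes H_p)\times H_q.\qedhere\]
\end{proof}

\begin{thebibliography}{MVD}

\bibitem[Ban]{Ban} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} 224 (2005), 243--280.

\bibitem[BBC]{BBC} T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group, \emph{J. Ramanujan Math. Soc.} 22 (2007), 345--384.

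\bibitem[BS1]{BS1} T. Banica and A. Skalski, Two-parameter families of quantum symmetry groups, arXiv:1009.4845.

\bibitem[BS2]{BS2} T. Banica and A. Skalski, Quantum isometry groups of duals of free powers of cyclic groups, arXiv:1011.5400.

\bibitem[BSp]{BSp} T. Banica and R. Speicher, Liberation of orthogonal Lie groups, \emph{Adv. Math.} 222 (2009), 1461--1501.

\bibitem[BG]{BG} J. Bhowmick and D. Goswami, Quantum group of orientation-preserving Riemannian isometries, \emph{J. Funct. Anal.} 257 (2009), 2530--2572.

\bibitem[BhS]{BhS} J. Bhowmick and A. Skalski, Quantum isometry groups of noncommutative manifolds associated to group $C^*$-algebras, \emph{J. Geom. Phys.} 60 (2010), 1474--1489.

\bibitem[BDV]{BDV} J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, \emph{Pacific J. Math.} 263 (2013), 13--28.

\bibitem[BNY]{BNY} J. Bichon, S. Neshveyev and M. Yamashita, Graded twisting of categories and quantum groups by group actions, arXiv:1506.09194.

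\bibitem[GM]{GM} D. Goswami and A. Mandal, Quantum isometry groups of dual of finitely generated discrete groups and quantum groups, \emph{Rev. Math. Phys.} 29 (2017), 1750008.

\bibitem[MVD]{MVD} A. Maes and A. Van Daele, Notes on compact quantum groups, \emph{Nieuw Arch. Wisk.} 16 (1998), 73--112.

\bibitem[Man]{Man} A. Mandal, Quantum isometry group of dual of finitely generated discrete groups II, \emph{Ann. Math. Blaise Pascal} 23 (2016), 219--247.

\bibitem[Rau]{Raum} S. Raum, Isomorphisms and fusion rules of orthogonal free quantum groups and their free complexifications, \emph{Proc. Amer. Math. Soc.} 140 (2012), 3207--3218.

\bibitem[RV]{RV} L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, arXiv:2209.03770.

\bibitem[Wor]{Wor} S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} 93 (1988), 35--76.

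\end{thebibliography}

\end{document}
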